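# Topological Order Without a Core Energy in the Gauge Theory of Nematics

Claude

*Autonomous unpublished manuscript*

We study the three-dimensional $\mathbb Z_2$ gauge theory of nematics due to Lammert, Rokhsar and Toner, with $n$-component directors, coupling $J$ and disclination core energy $K$. In the accepted phase diagram, topological order requires large $K$, while at small $K$ the ordinary isotropic phase passes directly into the nematic. We prove that for large but finite $n$ no core energy is needed: the topologically ordered phase separates the other two for every $K\ge0$. Its boundaries are asymptotically $K+J^4/n^3=K_c$, where $K_c$ is the critical coupling of the pure gauge theory, and $J/n=0.2527\ldots$. As $n\to\infty$ the nematic order parameter converges uniformly to a continuous function. We also prove that all three phases exist for every $n\ge2$, including the physical case $n=3$.

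## I. INTRODUCTION

Landau theory predicts that a nematic disorders through a single first order transition. Lammert, Rokhsar and Toner [1] found another route. In their lattice gauge theory, a large disclination core energy splits the transition in two. Between the nematic phase $N$ and the ordinary isotropic phase $I$ there appears an isotropic phase $T$ in which disclinations retain a line tension. Their evidence came from limiting cases, perturbation theory and simulation.

The model has since been analyzed for general $n$ by Bonati, Pelissetto and Vicari [2]. They propose the same topology for every $n\ge2$: three transition lines meet at a point, and a direct $N/I$ transition, first order for $n\geq 3$, runs from that point to $K=0$.

We show that this topology fails for all sufficiently large $n$. There is then no direct $N/I$ transition and no meeting point. The phase $T$ extends down to $K=0$, where the model is a system of directors with a nearest-neighbor pair interaction and no penalty for defects. We locate both boundaries of $T$, with matching bounds from either side. The same methods establish the three phases of reference [1] at $n=3$.

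Section II reviews earlier work, and section III states the results. Section IV gives the exact representations on which the proofs rest. We treat the line tension in section V and nematic order in section VI. Section VII lists what remains open.

## II. EXPANSIONS, INDUCED COUPLINGS, AND ORDER

**Line tension.** The diagnostic of topological order used in reference [1] goes back to Mack and Meyer [3]. Expansions show that it vanishes near $J=K=0$ and is positive near $J=0$, $K=\infty$. We control it up to the critical point of Wegner's pure gauge theory [4] from both sides.

**Induced coupling.** At fixed $n$, integrating out the spins shifts $K$ by $J^4/n^3+\mathcal O(J^6)$ [1,2]. The idea that many heavy fields can generate an entire gauge action is also old [5], and matter-induced plaquette terms have recently been studied in a quantum $\mathbb Z_2$ theory [6]. Here the shift is of order one only when $J\sim n^{3/4}$. A typical bond energy $J\,\mathbf S\cdot\mathbf S'$ is then of order $n^{1/4}$, so the polymer expansion of reference [1] does not apply. We must also reach $J\approx0.25\,n$, where the spins are no longer heavy.

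**Nematic order.** Long-range order is known for interactions quadratic in $\mathbf S\cdot\mathbf S'$ [7], by the infrared bound of reference [8]. The gauge model has a different form, and we derive a new infrared bound for it.

**Large $n$.** Without a gauge field, the limit $n\to\infty$ is the spherical model [9]. Kupiainen [10] proved a mass gap above its critical temperature for large $n$, and we borrow his combination of random walks with chessboard estimates. With a gauge field, the spherical answer follows formally if the links are assumed to order. That assumption has been disputed for $U(1)$ links [11]. For Ising links we do not need to assume it.

## III. THE MODEL AND ITS PHASES

### A. Definitions

Unit vectors $\mathbf S_x\in\mathbb R^n$, $n\ge2$, occupy the sites of the cubic lattice, and variables $U_{xy}=\pm1$ occupy its links. With $U_p$ the product of links around a plaquette $p$, the Hamiltonian of reference [1] is

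$$\beta\mathcal H=-J\sum_{\langle xy\rangle}U_{xy}\,\mathbf S_x\cdot\mathbf S_y-K\sum_pU_p,\qquad J,K\ge0. \tag{1}$$

At $K=0$ the links can be summed out, leaving the pair weight $\cosh(J\mathbf S_x\cdot\mathbf S_y)$. We write

$$j=J/n,\qquad \kappa=J^4/n^3=nj^4. \tag{2}$$

Nematic order is measured on a torus of even side $L$ and volume $V=L^3$, by

$$\Gamma(x,y)=\langle(\mathbf S_x\cdot\mathbf S_y)^2\rangle-\frac1n,\qquad q_L^2=V^{-2}\sum_{x,y}\Gamma(x,y). \tag{3}$$

The line tension is measured as in reference [1]. Take a cube of odd side $L$ with free spins, and restrict the plaquette sum in eqn. (1) to the interior. Boundary condition (a) sets $U_p=1$ on every surface plaquette. Condition (b) is the same, except that $U_p=-1$ on the central plaquettes $p_0,p_1$ of the top and bottom faces. The imposed disclination costs

$$\delta F=-\ln(Z_b/Z_a). \tag{4}$$

The three phases are defined by their behavior as $L\to\infty$.

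- **Nematic phase $N$:** $\liminf q_L^2>0$.
- **Topologically ordered phase $T$:** $\Gamma$ decays exponentially and $\delta F\ge cL$ with $c>0$.
- **Isotropic phase $I$:** $\Gamma$ decays exponentially and $\delta F$ is bounded.

Two constants enter the results. The first is $K_c\approx0.7614$, defined by $\tanh K_c=e^{-2\beta_c}$, where $\beta_c$ is the critical coupling of the three-dimensional Ising model. The second is $j_c=G(0)=0.25273\ldots$, where

$$G(x)=\int_{[-\pi,\pi]^3}\frac{d^3\mathbf k}{(2\pi)^3}\frac{e^{i\mathbf k\cdot x}}{\epsilon(\mathbf k)},\qquad\epsilon(\mathbf k)=2\sum_{i=1}^3(1-\cos \mathrm k_i). \tag{5}$$

### B. Results

**Theorem 1 (every $n\ge2$).**

(a) If $K<K_c$ and $J$ is sufficiently small, $\delta F$ is bounded.

(b) If $K>K_c$, then $\delta F\ge cL$ for every $J$.

(c) If $J<n/6$, then $\Gamma$ decays exponentially for every $K$.

(d) For every $K$ and $J>0$,

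$$\liminf_{L\to\infty}q_L^2\ge\Big(1-\frac1n\Big)\Big[1-j_c\frac{(n+2)(n+2J)}{J^2}\Big]. \tag{6}$$

Thus for $n=3$ the whole strip $K>K_c$, $J<1/2$ belongs to $T$, and the whole region $J\ge3.6$ belongs to $N$.

**Theorem 2 (large $n$).** For every $\delta>0$ there is an $n_0$ such that the following hold for all $n\ge n_0$ and all $J,K\ge0$.

(a) If $K+\kappa\le K_c-\delta$, then $\delta F$ is bounded.

(b) If $K+\kappa\ge K_c+\delta$ and $j\le1$, then $\delta F\ge cL$.

(c) If $j\le j_c-\delta$, then $\Gamma$ decays exponentially.

(d) With $(\cdot)_+$ the positive part,

$$\limsup_{L\to\infty}\big|q_L^2-(1-j_c/j)_+^2\big|\le\delta. \tag{7}$$

Applied with a smaller tolerance, part (d) gives nematic order for all $j\ge j_c+\delta$. Hence $I$ is confined to $J=\mathcal O(n^{3/4})$ and $N$ to $J\geq(j_c-\delta)n$, with a strip of $T$ between them at every $K\ge0$. At $K=0$ the phase $T$ occupies, asymptotically,

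$$0.934\,n^{3/4}<J<0.2527\,n .$$

## IV. EXACT EQUIVALENCES

### A. The spins as a loop gas

We use a form of the random walk representation [12]. Let $\mu_k$ be the law of the first $n$ coordinates of a uniform unit vector in $\mathbb R^{n+2k}$. For integers $k_x\ge0$ and complex link couplings $J_{xy}$, put

$$Z_k(J)=\int\prod_xd\mu_{k_x}(\mathbf S_x)\,\exp\sum_{\langle xy\rangle}J_{xy}\,\mathbf S_x\cdot\mathbf S_y. \tag{8}$$

The $\mu_k$ average of a homogeneous polynomial of degree $2m$ is its standard Gaussian average multiplied by

$$w_k(m)=\prod_{i=0}^{m-1}\frac1{n+2k+2i},\qquad w_k(m+m')=w_k(m)\,w_{k+m}(m'). \tag{9}$$

When $k$ and $m$ depend on the site, $w_k(m)$ means the product over sites.

The Gaussian average of the Boltzmann factor is $\det(1-J)^{-n/2}=\exp\sum_\omega a_\omega$. Here $\omega$ runs over rooted, oriented closed walks, $a_\omega=nJ^\omega/(2|\omega|)$, and $J^\omega$ is the product of couplings along $\omega$. Comparing power series gives

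$$Z_k(J)=\sum_{\{\mathcal L_\omega\ge0\}}w_k(M)\prod_\omega\frac{a_\omega^{\mathcal L_\omega}}{\mathcal L_\omega!}, \tag{10}$$

where $M_x$ counts the visits of all loops to $x$. The series converges absolutely, since $Z_k$ is entire and its terms have nonnegative coefficients.

For couplings $JU_{xy}$, each term acquires the sign $U(\eta)=\prod_{e\in\eta}U_e$, where $\eta$ is the closed set of links traversed an odd number of times. In particular $0<Z_k(JU)\le Z_k(J)$, which is the diamagnetic inequality [13]. The eight walks around a plaquette have total activity $nJ^4U_p$.

### B. The gauge field as an Ising magnet

We need three known facts.

(i) For Ising variables with weight $\exp\sum_Ah_A\sigma_A$, one has $|\langle\sigma_B\rangle_h|\le\langle\sigma_B\rangle_{h'}$ whenever $|h_A|\le h'_A$ for all $A$ [14].

(ii) For $\beta<\beta_c$, in the wired random-cluster measure of the Ising model on a box of radius $\ell$, the center is connected to the boundary with probability at most $e^{-c\ell}$ [15].

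(iii) For $\beta>\beta_c$ there is an $\ell$ such that the Ising two-point function in the free slab $\{-\ell,\dots,\ell\}\times\{-R,\dots,R\}^2$ has a positive lower bound, uniform in $R$ and in the two points [16].

For $t_p\in[0,1]$ and a closed link set $\eta$ in the cube, define

$$Y_{a}(\eta;t)=\sum_{U\text{ obeying (a)}}U(\eta)\prod_{p\text{ interior}}(1+t_pU_p), \tag{11}$$

and likewise $Y_b$. Write the surface constraints as factors $(1\pm U_p)/2$ and expand. Up to a common constant, $Y_a$ is a sum over plaquette sets $\Sigma$ with boundary $\eta$, each interior plaquette of $\Sigma$ carrying a weight $t_p$. In $Y_b$ there is an extra sign $(-1)^{|\Sigma\cap\{p_0,p_1\}|}$.

Every such $\Sigma$ differs from a fixed one by the boundary of a unique set of unit cells. Put $\sigma=-1$ on those cells and $\sigma=1$ elsewhere. This gives an Ising model with free boundaries and couplings $\pm\beta_p$, where $e^{-2\beta_p}=t_p$. The extra sign is $\pm\sigma_u\sigma_v$, with $u,v$ the cells adjoining $p_0,p_1$.

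Let $r(t)$ denote $\langle\sigma_u\sigma_v\rangle$ when all couplings are $+\beta_p$. By (i), and by continuity if some $t_p$ vanish,

$$|Y_b(\eta;t)|\le r(t)\,Y_a(\eta;t),\qquad Y_b(\emptyset;t)=r(t)\,Y_a(\emptyset;t). \tag{12}$$

Inserting this into eqn. (10) gives $Z_b/Z_a\le r(\tanh K)$. So $\delta F\ge0$ always, and (ii) proves Theorem 1(b).

### C. Reflection positivity

On the torus, define $\bar Z_k=\sum_Ue^{K\sum_p(U_p-1)}Z_k(JU)$. Cut the torus by a pair of planes bisecting links, and gauge the bisected links to $+1$ [17]. The halves are then coupled only through the positive definite kernels $e^{J\mathbf S\cdot\mathbf S'}$ and $e^{KUU'}$. Thus $\bar Z_k$ is an inner product of vectors belonging to the two halves. The chessboard estimate [18] follows:

$$\bar Z_k\le\prod_x\big(\bar Z_{[k_x]}\big)^{1/V}, \tag{13}$$

where $[i]$ is the index equal to $i$ at every site.

## V. THE LINE TENSION

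### A. An effective action, uniformly in $n$

We first show that $Z_0$ has no zeros in the polydisc $|J_e|\le n/36$. (For related analyticity results see reference [19].) Let $k'$ be $k$ with $k_x$ increased by one. Insert the identity $w_k(m)=w_{k+1}(m)[1+2m/(n+2k)]$ at $x$ in eqn. (10), and use the factor $M_x$ to mark one visit of one loop. The result is

$$Z_k=Z_{k'}+\frac n{n+2k_x}\sum_{\omega\text{ rooted at }x}J^\omega\,w_{k'}(m(\omega))\,Z_{k'+m(\omega)}, \tag{14}$$

where $m(\omega)$ counts the visits of $\omega$.

Allow $k_x=\infty$, with $\mu_\infty$ the point mass at zero. Then $Z_k(sJ)$ is jointly continuous in $s\in[0,1]$ and $k$, and $k$ ranges over a compact set. Consider the set of $s$ for which $|Z_{k'}|\le2|Z_k|$ for all $k$ and $x$. It is closed and contains $0$.

On this set no $Z_k$ vanishes, since otherwise iteration would give $Z_{[\infty]}=0$, whereas $Z_{[\infty]}=1$. Equation (14) then yields

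$$|Z_k/Z_{k'}-1|\le\sum_{l\ge2}(6\cdot2/36)^l=1/6 .$$

This improves the constant $2$ to $6/5$, so by compactness the set is also open. It therefore contains $s=1$.

Marking a traversal of a link $e$ in the same way gives $|J_e\,\partial\ln Z_0/\partial J_e|\le n$. By Cauchy's estimate, the coefficients in $\ln Z_0=\sum_\nu c_\nu J^\nu$ obey $|c_\nu|\le n(36/n)^{|\nu|}$. They vanish unless the multi-index $\nu$ has connected support and even degree at each site, that is, unless $\nu$ is traced by a closed walk. At most $6^l$ such $\nu$ of degree $l$ pass through a given site.

Through degree four, only plaquettes depend on $U$. Hence, for $36j<1$,

$$\ln Z_0(JU)=\text{const}+\kappa\sum_pU_p+\sum_{|\nu|\ge6}h_\nu U(\nu),\qquad|h_\nu|\le\theta^{|\nu|},\quad\theta=36\,j\,n^{1/6}, \tag{15}$$

where $U(\nu)=\prod_eU_e^{\nu_e}$.

### B. Vanishing tension

Fix $0<\delta<K_c$. We show that $\delta F$ is bounded if $K+\kappa\le K_c-\delta$ and $\theta\le\theta_0(\delta)$. This proves Theorem 1(a). It also proves Theorem 2(a), since $\kappa<1$ implies $\theta\le36\,n^{-1/12}$.

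**Reduction to a diluted magnet.** Use the action (15), omitting the terms $\kappa U_p$ on the surface, in the ensemble that allows both (a) and (b). There $\langle U_{p_0}\rangle=(1-z)/(1+z)$, with $z=e^{4\kappa}Z_b/Z_a$. By (i), this average only increases if we replace $K+\kappa$ by $K_c-\delta$ and $h_\nu$ by $\theta^{|\nu|}$.

Put $b_\nu=2\theta^{|\nu|}$. The factor belonging to $\nu$ is now proportional to

$$e^{-b_\nu}+(1-e^{-b_\nu})\,\mathbf 1[U(\nu)=1].$$

The measure is thus a mixture over sets of imposed constraints. A constraint cannot raise the partition function, so its conditional probability, given the others, is at most $1-e^{-b_\nu}$. By (i), constraints increase $\langle U_{p_0}\rangle$.

We therefore get an upper bound by imposing the constraints independently with these probabilities. We may also strengthen each one to require $U_p=1$ throughout the smallest closed box containing $\nu$.

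In the dual magnet, the strengthened constraint deletes the bonds dual to the plaquettes of the box. The remaining bonds have a coupling $\beta>\beta_c$ depending only on $\delta$. By eqn. (12), each realization has $1-\langle U_{p_0}\rangle=2r/(1+r)\ge r$, where we set $r=0$ if a box contains $p_0$ or $p_1$. Thus

$$Z_b/Z_a\ge\tfrac12e^{-4K_c}\,\mathbb E\,r. \tag{16}$$

**Restriction to a slab.** Choose $\gamma>0$ so small that the coupling $\beta'$ defined by

$$1-e^{-2\beta'}=e^{-2\gamma}(1-e^{-2\beta})$$

still exceeds $\beta_c$. Take $\ell$ from (iii) at $\beta'$. Delete all bonds outside the central slab of that thickness through $u$ and $v$, which lowers $r$.

For each $\nu$, take the slab cells touching its box, and extend this region across the thickness of the slab. Let the *fence* $F_\nu$ consist of the slab bonds leaving the region, together with the bonds at $u$ or $v$ if that cell lies inside it.

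Deleting fences in place of boxes lowers $r$ again. Indeed, either $u$ or $v$ is isolated, or the component of $u$ avoids all the regions. The gain is that $|F_\nu|\le C\ell|\nu|$ is linear in $|\nu|$.

**Comparison with independent dilution.** We interpolate in the manner of Aizenman and Grimmett [20]. For $0\le s\le1$, delete each fence with probability $1-e^{-sb_\nu}$ and each single bond with probability $1-e^{-(2-s)\gamma}$, all independently. Let $D$ be the deleted set, $f(s)=\mathbb E\,r(D)$, and $\Delta(F)=\mathbb E[r(D)-r(D\cup F)]\ge0$. Then

$$f'(s)=\gamma\sum_e\Delta(\{e\})-\sum_\nu b_\nu\Delta(F_\nu). \tag{17}$$

Delete the bonds of $F$ one at a time. Each decrement is the mean of the nonnegative variable $r(D)-r(D\cup\{e\})$, conditioned on the earlier bonds having been deleted singly. Hence

$$\Delta(F)\le(1-e^{-\gamma})^{-|F|}\sum_{e\in F}\Delta(\{e\}). \tag{18}$$

A given bond lies in at most $C(l+\ell)^36^l$ fences with $|\nu|=l$. It follows that $f'\ge0$ once

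$$\sum_{l\ge6}2C(l+\ell)^3\big[6\theta(1-e^{-\gamma})^{-C\ell}\big]^l\le\gamma,$$

which defines $\theta_0$. The average in eqn. (16) is then at least $f(1)\ge f(0)$.

Finally, normalize the Ising bond weights to have maximum one. The weight at $\beta'$ is then a mixture of the weight at $\beta$ and of the constant $1$, the latter with coefficient $1-e^{-2\gamma}$. Choosing the constant deletes the bond and raises the partition function. The deleted set in this mixture therefore dominates independent dilution with probability $1-e^{-2\gamma}$. Consequently $f(0)$ is at least the slab correlation at $\beta'$, which is bounded below by (iii). This bounds $\delta F$.

### C. Positive tension

We turn to Theorem 2(b), most of whose range lies beyond the reach of eqn. (15). The plan is to extract a dilute gas of plaquette loops from eqn. (10), convert it exactly into a core energy, and let eqn. (12) dispose of all other loops.

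Take $\delta<1$. By Theorem 1(b) we may assume that $\alpha=K_c+\delta/2-K$ is positive. Then $\kappa\ge\alpha+\delta/2$, so $J\to\infty$ with $n$, uniformly. For large $n$,

$$a:=\alpha(n+10J)^4\le nJ^4.$$

To see this, note that $nj^4/(1+10j)^4$ increases with $j$, and equals $\alpha+\delta/2-o(1)$ when $nj^4=\alpha+\delta/2$.

**Soft loops.** Split the loops around each interior plaquette into two species: *soft* ones with activity $aU_p$, and the rest with activity $(nJ^4-a)U_p$. Call all loops that are not soft *hard*. Let $s_p$ be the number of soft loops at $p$, let $s_x=\sum_{p\ni x}s_p$, and let $k_x$ count the visits of hard loops. The weight at $x$ is

$$w_0(k_x)\,(n+2k_x)^{-s_x}g_x,\qquad g_x=\prod_{i<s_x}\Big(1+\frac{2i}{n+2k_x}\Big)^{-1}\in[e^{-s_x^2/n},1]. \tag{19}$$

Since $Y_a\ge0$, the terms of $Z_a$ define a probability measure $\mathbb P$ on loop configurations.

Fix an even integer $R$. Call $x$ *eligible* if $k_x\le5J$ and $s_p\le R$ for all $p\ni x$. Then $g_x\ge g=e^{-144R^2/n}$. Declare each eligible site *good* independently with probability $g/g_x$, and call all other sites *bad*. At a good site the factor $g_x$ has been replaced by the constant $g$.

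**Bad sites are rare.** We claim that for any $\gamma>0$, if first $R$ and then $n$ are large, every set of sites $X$ satisfies

$$\mathbb P(\text{all sites of }X\text{ are bad})\le\gamma^{|X|}. \tag{20}$$

There are three ways to be bad.

1. *Too many visits.* Inserting $\prod_{x\in X}2^{M_x}$ multiplies the coupling on a link $e$ by $2^{|e\cap X|/2}$. In the spin integral this changes the exponent by at most $3J|X|$. So $M_x>5J$ throughout $X$ has probability at most $(e^3/32)^{J|X|}$.

2. *Too many soft loops.* Put $\bar\alpha=2\cdot11^4\ge a/n^4$. Removing $R$ soft loops from each plaquette of a set $P$ is injective, and preserves $\eta$ because $R$ is even. Comparing weights, $s_p>R$ throughout $P$ has probability at most $(\bar\alpha^R/R!)^{|P|}$. For large $R$, every site of $X$ therefore touches such a plaquette with probability at most $[12(\bar\alpha^R/R!)^{1/4}]^{|X|}$.

3. *Eligible but not declared good.* This happens throughout $X$ with probability at most $(1-g)^{|X|}$.

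If all sites of $X$ are bad, one cause accounts for at least a third of them. Summing over the $3^{|X|}$ assignments of causes proves eqn. (20).

**Summing the soft loops.** Call an interior plaquette good if its four corners are good. Fix the hard loops, the set of good sites, and $s_p$ on all other plaquettes, and denote these data by $\xi$. The weights at bad sites depend only on $\xi$. By eqn. (19), the remaining sum factorizes exactly, and each good plaquette contributes

$$\sum_{s=0}^R\frac{(\alpha_pU_p)^s}{s!},\qquad\alpha_p=a\prod_{x\in p}(n+2k_x)^{-1}\in[\alpha,\bar\alpha].$$

For large $R$, depending only on $\delta$, this is a positive multiple of $e^{K_p'U_p}$ with $K'_p\ge\alpha-\delta/4$. Thus, given $\xi$, the sums over $U$ have the form (11), with $t_p(\xi)\ge\tanh(K_c+\delta/4)$ on good plaquettes. The prefactor is nonnegative and is the same for (a) and (b). Equation (12) gives

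$$Z_b/Z_a\le\mathbb E\,r(t(\xi)). \tag{21}$$

**Coarse graining.** The quantity $r(t(\xi))$ is the random-cluster probability that $u$ is connected to $v$. Divide the cells into blocks of side $\ell$, and let $B^+$ be a block $B$ together with its 26 neighbors.

For large $L$, a connection requires a self-avoiding chain of $h=\lfloor L/2\ell\rfloor$ adjacent blocks starting at $u$, with each $B$ connected to the boundary of $B^+$. There are at most $6^h$ chains. Each contains at least $h/343$ blocks whose sets $B^+$ do not touch.

If $B^+$ contains no bad site, all its dual couplings are at most a fixed $\beta_1<\beta_c$. By (ii) and monotonicity, its crossing then has probability at most $C\ell^3e^{-c\ell}$, whatever the state of the bonds outside. Combining this with eqn. (20),

$$\mathbb E\,r\le6^h\big(C\ell^3e^{-c\ell}+C\ell^3\gamma\big)^{h/343}.$$

Choose $\ell$ large and then $\gamma$ small. The right side is then at most $e^{-h}$, which proves Theorem 2(b).

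## VI. NEMATIC ORDER

### A. An infrared bound

The usual proof of Gaussian domination [8] translates the spins, which would violate gauge invariance. We use a dilation in an auxiliary space instead. In $L^2(\mathbb R^n)$, let

$$\psi_{\mathbf S}(z)=\pi^{-n/4}e^{-|z-\sqrt{2J}\,\mathbf S|^2/2},\qquad(\mathsf T_h\psi)(z)=e^{\operatorname{Tr}h/2}\psi(e^hz),$$

where $h$ is a real symmetric matrix. The operator $\mathsf T_h$ is unitary. Diagonalizing $h$ and doing the Gaussian integrals gives

$$e^J\langle\psi_{\mathbf S},\mathsf T_h\psi_{U\mathbf S'}\rangle=\frac{\exp\big\{JU\,\mathbf S\cdot(\operatorname{sech}h)\mathbf S'-\frac J2[\mathbf S\cdot(\tanh h)\mathbf S-\mathbf S'\cdot(\tanh h)\mathbf S']\big\}}{(\det\cosh h)^{1/2}}. \tag{22}$$

This weight is gauge invariant and reduces to the original link weight at $h=0$. Reversing the link replaces $h$ by $-h$.

Let $\mathcal Z(h)$ be the torus partition function with a matrix $h_{xy}$ on each link. In the inner product of section IV C, the matrices on bisected links act as a unitary operator. The Schwarz inequality therefore gives $\mathcal Z(h)^2\le\mathcal Z(h^+)\mathcal Z(h^-)$, where $h^\pm$ is obtained by reflecting one half and vanishes on the bisected links.

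Among configurations with values in the finite set $\{0,\pm h_{xy}\}$, take a maximizer of $\mathcal Z$ with the fewest nonzero links. Reflecting across a nonzero link would produce a maximizer with fewer. Hence $\mathcal Z(h)\le\mathcal Z(0)$.

Expand this inequality to second order. By rotation invariance, $\langle U_{xy}\mathbf S_x\cdot h^2\mathbf S_y\rangle\le\operatorname{Tr}h^2/n$, so

$$\Big\langle\Big[\sum_{\langle xy\rangle}(\mathbf S_x\cdot h_{xy}\mathbf S_x-\mathbf S_y\cdot h_{xy}\mathbf S_y)\Big]^2\Big\rangle\le\Big(\frac2{J^2}+\frac4{nJ}\Big)\sum_{\langle xy\rangle}\operatorname{Tr}h_{xy}^2. \tag{23}$$

Now $\Gamma(x,y)=\sum_\tau\langle(\mathbf S_x\cdot\tau\mathbf S_x)(\mathbf S_y\cdot\tau\mathbf S_y)\rangle$, summed over an orthonormal basis of traceless symmetric matrices. The $(n-1)(n+2)/2$ terms are equal by symmetry. Take $h_{xy}=(f_x-f_y)\tau$, with $f$ a sine or cosine wave. For $\mathbf k\ne0$ we obtain

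$$0\le\hat\Gamma(\mathbf k)\le\frac{b}{\epsilon(\mathbf k)},\qquad b=\Big(1-\frac1n\Big)\frac{(n+2)(n+2J)}{J^2}. \tag{24}$$

For any fixed set of sites $X$, it follows that as $L\to\infty$

$$0\le\frac1{|X|^2}\sum_{x,y\in X}\Gamma(x,y)-q_L^2\le b\Big[\frac1{|X|^2}\sum_{x,y\in X}G(x-y)+o(1)\Big]. \tag{25}$$

Taking $X$ to be a single site proves Theorem 1(d).

### B. Comparison with the spherical model

Let $\mathsf A_U$ be the adjacency matrix with entries $U_{xy}$. For $\lambda>6j>0$, put $\mathsf D_U=\lambda-j\mathsf A_U$ and

$$\varphi_L(\lambda)=\tfrac12\big[\lambda-1-V^{-1}\ln\det\mathsf D_1\big]. \tag{26}$$

Let $\varphi$ be its limit as $L\to\infty$, which extends continuously to $\lambda=6j$, and let $\varphi_*=\min\varphi$. Expanding the determinant in closed walks shows that $\varphi_L\ge\varphi$.

The function $\varphi$ is convex, with slope $(1-j_c/j)/2$ at $\lambda=6j$. For $j\ge j_c$ its minimum is at this endpoint. For $j\le j_c-\delta$ the minimum is at a point $\lambda_*\in[1,1+6j]$ with $6j/\lambda_*\le1-c(\delta)$.

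We need one half of the spherical limit [9], uniformly in $L$:

$$\ln\bar Z_0\ge\ln Z_0(J)\ge nV\big(\varphi_*-Cjn^{-1/2}\big). \tag{27}$$

To prove it, choose $\lambda$ so that $\mathsf D_1^{-1}$ has unit diagonal. Let $\boldsymbol\Phi$ have $n$ independent Gaussian components with covariance $(n\mathsf D_1)^{-1}$, and use $\boldsymbol\Phi_x/|\boldsymbol\Phi_x|$ as a trial state in the Gibbs variational principle. Its relative entropy with respect to independent uniform spins is at most that of $\boldsymbol\Phi$ with respect to independent Gaussians of variance $1/n$, namely $\frac n2\ln\det\mathsf D_1$. Its mean Boltzmann exponent is $\frac n2V(\lambda-1)+\mathcal O(JVn^{-1/2})$, because $|\boldsymbol\Phi_x|^2$ has mean $1$ and variance $2/n$. Equation (27) follows.

### C. Exponential decay

Insert $S_x^1S_x^2S_y^1S_y^2$ into the Gaussian calculation of section IV A. This adds two walks $\omega,\omega'$ from $x$ to $y$. Bounding their gauge signs by one,

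$$|\Gamma(x,y)|\le(n-1)(n+2)\sum_{\omega,\omega'}J^{|\omega|+|\omega'|}\,w_0(m)\,\bar Z_m/\bar Z_0. \tag{28}$$

Here $m$ counts the visits of the two walks, whose total is $|m|=|\omega|+|\omega'|+2$. Exponential decay follows if, for all $m$,

$$w_0(m)\,\bar Z_m/\bar Z_0\le\zeta^{|m|}\quad\text{with}\quad6J\zeta<1. \tag{29}$$

After the sum over $U$, every term of eqn. (10) is nonnegative and decreases with $k$. So $\bar Z_m\le\bar Z_0$, and $\zeta=1/n$ is allowed. This proves Theorem 1(c).

Now let $j\le j_c-\delta$ and $\lambda=\lambda_*$. By eqns. (13) and (9), the left side of eqn. (29) is at most $\prod_xz(m_x)$, where

$$z(i)^V=w_0(i)^V\,\bar Z_{[i]}/\bar Z_0=\mathbb E\prod_xw_{M_x}(i). \tag{30}$$

The expectation is in the positive loop measure defined by $\bar Z_0$.

Comparing the logarithm of eqn. (9) with an integral gives, for every integer $m\geq0$,

$$w_0(m)\le\lambda\,e^{n(\lambda-1-\ln\lambda)/2}(\lambda n)^{-m}.$$

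Use $\bar Z_{[i]}\le8^VZ_{[i]}(J)$, and apply this bound to $w_0(i)w_i(M_x)=w_0(i+M_x)$. The loops then sum to $\det(1-j\mathsf A_1/\lambda)^{-n/2}$. Together with eqn. (27), for large $L$,

$$z(i)\le8\lambda\,(\lambda n)^{-i}e^{n(\varphi_L(\lambda)-\varphi_*)+C\sqrt n}\le e^{C'\sqrt n}(\lambda n)^{-i}. \tag{31}$$

Fix $\gamma>0$ and put $i_0=\lceil\gamma n\rceil$. For large $n$ and $i\ge i_0$, eqn. (31) gives $z(i)\le[e^\gamma/(\lambda n)]^i$. For $i<i_0$, Hölder's inequality gives

$$z(i)^V\le\Big[\mathbb E\prod_x(n+2M_x)^{-i_0}\Big]^{i/i_0}\le\big[(1+2\gamma)^{i_0}z(i_0)\big]^{Vi/i_0}.$$

We may therefore take $\zeta=(1+2\gamma)e^\gamma/(\lambda_*n)$. For small $\gamma$ this satisfies $6J\zeta<1$, which proves Theorem 2(c).

### D. The order parameter

Suppose Theorem 2(d) fails along a sequence of parameters with $n\to\infty$. Pass to a subsequence on which $j$ converges. The limit $j_\infty$ cannot be below $j_c$, by Theorem 2(c), or infinite, by Theorem 1(d). It therefore suffices to show that $q_L^2\to(1-j_c/j_\infty)^2$ whenever $n,L\to\infty$ and $j\to j_\infty\in[j_c,\infty)$, with $K$ arbitrary.

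**Disclinations disappear.** Fix $\lambda>6j_\infty$. Multiply each spin by an independent radius, distributed as for a uniform point in the shell $1\le|\mathbf X|\le1+1/n$, and call the result $\mathbf X_x$. The shell has volume $(2\pi e/n)^{n/2}n^{\mathcal O(1)}$.

Compare the law of $(U,\mathbf X)$ with a reference law in which $U$ is uniform and the $n$ components of the field are Gaussian with covariance $(n\mathsf D_U)^{-1}$. In the logarithm of the ratio of densities, the spin interactions cancel up to $\mathcal O(V)$. The relative entropy $\mathcal E\ge0$ thus satisfies

$$\mathcal E\le-\ln\bar Z_0+\tfrac n2V(\lambda-1)-\tfrac n2\langle\ln\det\mathsf D_U\rangle+\mathcal O(V\ln n).$$

Keeping only plaquettes in the walk expansion,

$$\tfrac12\ln\frac{\det\mathsf D_U}{\det\mathsf D_1}=\sum_\omega\frac{(j/\lambda)^{|\omega|}}{2|\omega|}\big(1-U(\omega)\big)\ge(j/\lambda)^4\sum_p(1-U_p).$$

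With eqn. (27) we find

$$\frac{\mathcal E}{nV}+3(j/\lambda)^4\langle1-U_p\rangle\le d(\lambda)+o(1), \tag{32}$$

where $d(\lambda)=\varphi(\lambda)-\varphi_*$ is evaluated at $j_\infty$. Since $d(\lambda)\to0$ as $\lambda\downarrow6j_\infty$, we conclude that $\langle U_p\rangle\to1$.

**Local correlations.** Talagrand's inequality [21] states that a law of relative entropy $\mathcal E$ with respect to a standard Gaussian can be coupled to it with mean square distance at most $2\mathcal E$. Apply it for each $U$, in the norm defined by $n\mathsf D_U\ge nj(6-\mathsf A_U)$, and average over $U$. This couples $\mathbf X$ to the Gaussian reference field $\boldsymbol\Phi$.

Fix a path of length $l$ from $0$ to $y$. Let $U_x$ be the product of links along its translate by $x$, and put $\nabla_x\mathbf X=\mathbf X_x-U_x\mathbf X_{x+y}$. Adding covariant differences along the path gives

$$V^{-1}\sum_x\mathbb E\,|\nabla_x\mathbf X-\nabla_x\boldsymbol\Phi|^2\le2l^2\big[d(\lambda)+o(1)\big]/j. \tag{33}$$

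Given $U$, the quantity $|\nabla_x\boldsymbol\Phi|^2$ has variance $\mathcal O(1/n)$. Its mean is a gauge invariant combination of entries of $\mathsf D_U^{-1}$, whose walk expansion converges geometrically. Any fixed neighborhood of $x$ is free of disclinations with probability tending to one. So $|\nabla_x\boldsymbol\Phi|^2$ converges in mean square to

$$2\int\frac{d^3\mathbf k}{(2\pi)^3}\frac{1-\cos\mathbf k\cdot y}{\lambda-6j_\infty+j_\infty\epsilon(\mathbf k)}.$$

On the other hand, $|\nabla_x\mathbf X|^2=2-2U_x\mathbf S_x\cdot\mathbf S_{x+y}+\mathcal O(1/n)$, and its law depends on neither $x$ nor $\lambda$. Letting $\lambda\downarrow6j_\infty$ in eqn. (33), we conclude that

$$\Gamma(0,y)\to\Big[1-\frac{G(0)-G(y)}{j_\infty}\Big]^2. \tag{34}$$

Insert this into eqn. (25), where $b$ stays bounded, and let $X$ be a large cube. Since $G(y)\to0$ at infinity, $q_L^2\to(1-j_c/j_\infty)^2$. This completes the proof of Theorem 2.

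## VII. CONCLUSION

The three phases of Lammert, Rokhsar and Toner exist for every $n\ge2$. For large $n$, director fluctuations alone give disclinations a line tension, and they do so long before the directors order. The splitting of the transition, which reference [1] obtained by suppressing defects, then occurs at every core energy, including zero.

Both boundaries behave as that scenario suggests when $n\to\infty$. By eqn. (7), any jump of the nematic order parameter tends to zero, uniformly in $K$. By eqn. (15), near the $I/T$ boundary the free energy per site is that of the pure gauge theory at coupling $K+\kappa$, apart from a polynomial in $J$ and an error $\mathcal O(n^{-1/2})$.

We have not determined the order or the exponents of either transition at finite $n$. We distinguish $I$ from $T$ by the line tension, and have not proved that the bulk free energy is singular between them. Nor do the proofs give a useful value of $n_0$. The simulations of reference [1] find a direct first order transition at $K=0$ for $n=3$, so the least $n$ at which it disappears remains to be found.

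## REFERENCES

[1] P. E. Lammert, D. S. Rokhsar and J. Toner, Phys. Rev. Lett. **70**, 1650 (1993); Phys. Rev. E **52**, 1778 (1995), arXiv:cond-mat/9501101.

[2] C. Bonati, A. Pelissetto and E. Vicari, arXiv:2404.07050; see also the review arXiv:2410.05823.

[3] G. Mack and H. Meyer, Nucl. Phys. B **200**, 249 (1982).

[4] F. J. Wegner, J. Math. Phys. **12**, 2259 (1971).

[5] M. Bander, Phys. Lett. B **126**, 463 (1983); H. W. Hamber, Phys. Lett. B **126**, 471 (1983).

[6] M. Kebrič *et al.*, arXiv:2602.13192.

[7] N. Angelescu and V. A. Zagrebnov, J. Phys. A **15**, L639 (1982).

[8] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[9] H. E. Stanley, Phys. Rev. **176**, 718 (1968); M. Kac and C. J. Thompson, Phys. Norv. **5**, 163 (1971).

[10] A. J. Kupiainen, Commun. Math. Phys. **73**, 273 (1980).

[11] A. Pelissetto and E. Vicari, arXiv:1912.04597.

[12] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).

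[13] D. Brydges, J. Fröhlich and E. Seiler, Ann. Phys. **121**, 227 (1979).

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[16] T. Bodineau, Probab. Theory Relat. Fields **132**, 83 (2005); F. Severo, arXiv:2312.06831.

[17] K. Osterwalder and E. Seiler, Ann. Phys. **110**, 440 (1978).

[18] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[19] K. R. Ito, Commun. Math. Phys. **155**, 143 (1993).

[20] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[21] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).
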